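\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\rr}{\mathbf r}
\newcommand{\RR}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\ax}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Stark resonances by quadratic forms]{Stark resonances of $H_2^+$-like molecules:\\ a proof by quadratic forms}
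\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grecchi, Kova\v{r}\'{\i}k, Martinez, Sacchetti and Sordoni showed that the low-lying resonances of an $H_2^+$-like molecule in a coaxial field agree, up to $\Oo(h^2)$, with the Dirichlet eigenvalues of two one-dimensional operators. We give a short proof that uses no pseudodifferential calculus. It also locates the resonances in a strip whose width does not depend on $h$.
\end{abstract}

\maketitle

\section{Introduction}

A diatomic ion with one electron, placed in an electric field parallel to its axis, is described by the operator
\begin{equation}\label{H}
\begin{gathered}
H=-h^2\Delta_\RR+\frac1R+H_e(\RR),\\
H_e(\RR)=-\Delta_\rr-\frac1{|\rr-\frac12\RR|}-\frac1{|\rr+\frac12\RR|}+V
\end{gathered}
\end{equation}
on $L^2(\R^3_\RR\times\R^3_\rr)$. Here $R=|\RR|$ is the distance between the nuclei, $h^2$ is the small mass ratio, and $V$ is the external potential.

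The two lowest electronic levels give two effective potentials $W_1<W_2$ for the nuclei. The field lowers $W_1$ at infinity. Its well is then protected only by a barrier, with top at some point $R_{1,M}$, and the vibrational levels turn into resonances. The main theorem of Grecchi, Kova\v{r}\'{\i}k, Martinez, Sacchetti and Sordoni \cite[Theorem 7.1]{GKMSS} concerns total angular momentum zero and energies up to slightly above $\min W_2$. It says that the resonances in a strip of width $C^{-1}h\ln\frac1h$ are, up to $\Oo(h^2)$, the Dirichlet eigenvalues of $-h^2d^2/dR^2+W_j$, $j=1,2$, on $(0,R_{1,M})$.

Their proof follows the scheme of Martinez and Messirdi \cite{MaMe}. The operator is modified near $R=0$ and reduced to a matrix by a Grushin problem, within the twisted pseudodifferential calculus of \cite{MaSo1}. The matrix is studied with the Bargmann transform, microlocal weights and the asymptotics of eigenvalue spacings, and the modification is then removed. Martinez and Sordoni \cite{MaSo2} later found a reduction that needs no modification near $R=0$, but it still relies on the twisted calculus.

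We prove the theorem (see Theorem \ref{main} and Corollary \ref{cor}) without any of these tools, in three steps.

First we put a Dirichlet wall at $R_{1,M}$. The problem becomes selfadjoint, and the min-max principle reduces it to two coupled ordinary differential equations. The coupling is of order $h$, but an integration by parts shows that it moves each eigenvalue by $\Oo(h^2)$ only.

Next we let the complex distortion begin at the top of the barrier, which is possible because $V$ is analytic. For a suitable profile, the absence of trapping outside the well becomes a single inequality between quadratic forms. Only the term of first order in the distortion parameter enters, and only the undistorted electronic ground state is needed.

Finally, this inequality makes the distorted operator invertible after a perturbation of finite rank. The resonances are the zeros of the corresponding determinant.

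The ingredients have a long history. The treatment of the Born--Oppenheimer approximation to order $h^2$ goes back to Combes, Duclos and Seiler \cite{CDS}. The distortion, its use for the regularity of electronic eigenfunctions, and the proof of Lemma \ref{poles} are due to Hunziker \cite{Hu}, who builds on \cite{AC}. Shape resonances are compared with Dirichlet eigenvalues in \cite{CDKS,HeSj}, and Lemma \ref{agmon} is an Agmon estimate \cite{Ag}. Proposition \ref{virial} is a form of Mourre's estimate \cite{Mo}. Such estimates give resonance-free regions in \cite{BCD} (see also \cite{EMR}), and they are used for molecules in \cite{KMW}. Absorbing perturbations of finite rank appear in \cite{Sj}. Our contribution is the way these are combined, in particular Lemma \ref{decouple} and the multiplier \eqref{Gamma}.

Two conventions of \cite{GKMSS}, on the analyticity of $V$ and on the formula for the distortion, have to be made precise for the distorted operator to be defined. This is done in Remarks \ref{remV} and \ref{remS}. No result of that paper is used.

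Section 2 describes the model, and Section 3 the distortion. The three steps occupy Sections 4, 5 and 6. The main result is stated in Section 7.

\subsection{Notations}

\begin{itemize}
\item[-] Scalar products and forms are linear in the first argument. We write $t(u)=t(u,u)$ and $(t-z)(u,\tilde u)=t(u,\tilde u)-z\la u,\tilde u\ra$.
\item[-] $\lambda_k(t)$ is the $k$-th min-max value of a semibounded form $t$.
\item[-] A prime is a derivative in $R$, and $\|f\|_h^2=\|hf'\|^2+\|f\|^2$.
\item[-] $c$ and $C$ are positive constants, independent of $h$ and of the eigenvalue under consideration. We always take $h$ small enough.
\end{itemize}

Besides the Hardy inequality and the theorems of Weyl, Lax--Milgram and analytic Fredholm theory, we use the following textbook facts.
\begin{itemize}
\item[(A)] \cite[VII.4]{Ka} For a holomorphic family $t_\mu$ of closed sectorial forms with a common domain, the resolvent and the Riesz projections are holomorphic in $\mu$. If the operators are selfadjoint with compact resolvent for real $\mu$, then $\lambda_k(t_\mu)$ is continuous and piecewise analytic, with derivative $(\partial_\mu t_\mu)(f)$ for some normalized eigenvector $f$.
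\item[(B)] \cite[IV.6]{Ka} If $T$ is closed and $S$ is bounded of finite rank, then in the resolvent set of $T$ the eigenvalues of $T+S$ are the zeros of $\det(1+S(T-z)^{-1})$, provided this function is not identically zero. The algebraic multiplicity is the order of the zero.
\item[(C)] (Min-max principle.) If $u\mapsto(f,w)$ is a linear isometry and $t(u)\ge \tilde t(f)+E\|w\|^2$ for all $u$, then $\lambda_k(t)\ge\min\{\lambda_k(\tilde t),E\}$.
\end{itemize}

\section{The model}

\subsection{The three-body problem}

{\bf Hypothesis 1.} {\it $V=\chi(\la\RR/R,\rr\ra)$, where $\chi$ is real analytic and bounded from below. There is $\delta_0>0$ such that, for every $x\in\R$, the function $\lambda\mapsto\chi(\lambda x)$ is holomorphic in $|\lambda-1|<\delta_0$ and bounded there by $C(1+|\chi(x)|)$.}

\begin{remark}\label{remV}\rm
Only analyticity in a strip is listed in \cite{GKMSS}. However, the distorted operator of that paper contains $\chi((1+\mu)x)$ for complex $\mu$ and all large real $x$, and it is required to be an analytic family with domain $H^2$. This bounds $\int_n^{n+1}|\chi((1+\mu)x)|^2dx$ uniformly, and the mean value inequality in $\mu$ then makes $\chi$ bounded in a double sector. So Hypothesis 1 is already implicit there.
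\end{remark}

We define $H$ as a form sum. Let $H^0$ be its restriction to the space $\Hh_0=\operatorname{Ker}(\LL_\RR+\LL_\rr)$ of functions invariant under simultaneous rotations of $\RR$ and $\rr$. Fix a unit vector $\ax$, and let $\mathfrak h\subset L^2(\R^3_\rr)$ consist of the functions invariant under rotations about $\ax$. The map $\Psi\mapsto u$, with $u(R)=\sqrt{4\pi}\,R\,\Psi(R\ax,\cdot)$, identifies $\Hh_0$ with $L^2(\R_+;\mathfrak h)$.

Let $a_R$ be the form of $A(R)=H_e(R\ax)+1/R$. Its domain $\V$ has the norm $\|\varphi\|_\V^2=\|\varphi\|_{H^1}^2+\||V|^{1/2}\varphi\|^2$. Write $\LL=\LL_\rr$. Since $\LL_\RR\Psi=-\LL\Psi$ on $\Hh_0$, polar coordinates show that the form of $H^0$ is
\[
q(u)=\int_0^\infty\Big(\|hu'\|^2+\frac{h^2}{R^2}\|\LL u\|^2+a_R(u)\Big)dR .
\]
Its domain $\Q$ consists of the $u\in H^1_0(\R_+;\mathfrak h)$ for which
\[
\|u\|_\Q^2=\int_0^\infty\Big(\|hu'\|^2+\frac{h^2}{R^2}\|\LL u\|^2+\|u\|_\V^2+\frac1R\|u\|^2\Big)dR
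\]
is finite. By the Hardy inequality in $\rr$, this quantity is equivalent to $q(u)+C\|u\|^2$, uniformly in $h$. A convex combination therefore gives, for $E$ bounded, $c_0>0$ fixed and any $D\ge0$,
\begin{equation}\label{coer}
(q-E)(u)\ge c_0\|u\|^2-D\quad\Longrightarrow\quad (q-E)(u)\ge c\|u\|_\Q^2-D .
\end{equation}
For a real bounded Lipschitz function $\rho(R)$, the Leibniz rule gives
\begin{align}
q(\rho u)&=\re q(u,\rho^2u)+h^2\|\rho'u\|^2,\label{ims}\\
q(u,\rho\tilde u)&=q(\rho u,\tilde u)+\Oo(h)\|\rho'\|_\infty\|u\|_\Q\|\tilde u\|_\Q.\label{comm}
\end{align}

\subsection{Effective potentials}

{\bf Hypothesis 2.} {\it For every $R>0$, the bottom of the spectrum of $H_e(R\ax)$ consists of two simple eigenvalues $\E_1(R)<\E_2(R)$. The rest of the spectrum lies above $\E_2(R)+c_0$, with $c_0>0$ independent of $R$. For large $\re R$, the $\E_j$ extend holomorphically to a sector around the positive axis, where they have limits $\E_1^\infty<\E_2^\infty$ at infinity.}

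We set $W_j=\E_j+1/R$ for $j=1,2$, and call $W_3(R)$ the bottom of the rest of the spectrum of $A(R)$. The functions $W_1,W_2$ are analytic (Lemma \ref{elec}) and tend to $+\infty$ as $R\to0$. The Cauchy inequalities give $RW_1'(R)\to0$ as $R\to\infty$.

{\bf Hypothesis 3.} {\it There are points $R_{1,M}<R_0$ such that, with $M_1=W_1(R_{1,M})$, $m_1=\min_{(0,R_{1,M}]}W_1$ and $m_2=\inf W_2$,
\begin{gather*}
W_1'<0\ \text{ on }(R_{1,M},R_0],\qquad W_1<m_1\ \text{ on }(R_0,\infty),\\
\E_1^\infty<m_1<m_2<M_1,\qquad m_2<\inf_{R\ge R_{1,M}}W_2 .
\end{gather*}}

This is the configuration of \cite[Hypothesis 3, Remark 2.3 and \S4]{GKMSS}: $W_1$ is a well in an island, and the well of $W_2$ lies to the left of the barrier. We shall not need the critical points to be non degenerate.

From now on we write $b=R_{1,M}$ and
\[
E^*=\min\Big\{M_1,\ \inf W_3,\ \inf_{R\ge b}W_2\Big\}>m_2 .
\]
We fix arbitrary levels $m_1<E_0<E_1<E_2<E^*$. We then choose $\ell,\varepsilon,\eta>0$, and $R_1<R_2$ slightly larger than $R_0$, so that
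\begin{equation}\label{geom}
\begin{aligned}
&W_1\ge E^*+1\ \text{ on }(0,2\ell],&\qquad&W_1\ge E_2\ \text{ on }[b-3\varepsilon,b+2\varepsilon],\\
&W_1'<0\ \text{ on }(b,R_2],&&W_1\le m_1-2\eta\ \text{ on }[R_1,\infty).
\end{aligned}
\end{equation}

\subsection{The reduced operators}

Let $P_j=-h^2d^2/dR^2+W_j$ on $(0,b)$, with Dirichlet conditions. The eigenvalues of $P_1\oplus P_2$, repeated according to multiplicity, are denoted by $e_1\le e_2\le\cdots$.

For a smooth bounded complex function $\beta$, and $f=(f_1,f_2)$ in $H^1_0$, we set
\[
p_\beta(f)=\sum_{j=1,2}\int\big(|hf_j'|^2+W_j|f_j|^2\big)dR+2h^2\re\int\beta f_2'\bar f_1\,dR .
\]
Thus $p_0$ is the form of $P_1\oplus P_2$. The last term satisfies
\begin{equation}\label{coup}
\Big|2h^2\re\int\beta f_2'\bar f_1\,dR\Big|\le\tfrac12\|hf'\|^2+Ch^2\|f\|^2 .
\end{equation}

We denote by $P_D^\sharp$ the operator of any such form $p_\beta$ on $(0,b)$, where the $W_j$ may be modified on $(0,\ell)$ as long as they stay above $E^*+1$. The operator called $P^\sharp_D$ in \cite{GKMSS} is of this kind. It plays no role in our proof, but it appears in the statement of their theorem.

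\section{Analytic distortion}

\subsection{The distorted operator}

Let $s(R)$ be smooth with values in $[0,1]$, equal to $0$ on $(0,b]$ and to $1$ for large $R$. Let $\sigma=\sigma(R,|\rr|)$ take values in $[0,1]$. We call the vector field $X(\RR,\rr)=(s\RR,\sigma\rr)$ on $\R^6$ \emph{admissible} if it is smooth, has bounded derivatives of orders one and two, and satisfies
\[
\sigma(R,R/2)=s(R).
\]
For every $s$ there are two natural examples:
\begin{equation}\label{ex}
\sigma=s(2|\rr|)\qquad\text{and}\qquad\sigma=s(R)\,\kappa(|\rr|/R),
\end{equation}
where $\kappa\in C_0^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. The first is Hunziker's distortion, in the form used in \cite{MaSo2}. The second vanishes for $R\le b$.

\begin{remark}\label{remS}\rm
The formula printed in \cite{GKMSS} is $\sigma=s(\la\RR/R,\rr\ra)$. Taken literally, it does not carry the Coulomb singularities along with the nuclei when $s(R/2)\ne s(R)$, and the derivatives of $X$ are unbounded. The argument of \cite{Hu} for analyticity in $\mu$, on which the definition rests, does not apply to it. We read it as an admissible distortion and treat all of these. By Lemma \ref{poles} the choice is immaterial, since the resonances are poles attached to $H^0$ itself.
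\end{remark}

For small real $\mu$, let $F_\mu=\mathrm{id}+\mu X$ and $\Ss_\mu\Psi=(\det DF_\mu)^{1/2}\,\Psi\circ F_\mu$. This unitary operator commutes with rotations. Put
\[
v=Rs(R),\qquad\phi_\mu=R+\mu v,\qquad Y=\sigma\rr .
\]
On $\Hh_0$ we have $(\Ss_\mu u)(R)=\phi_\mu'(R)^{1/2}\,U_\mu\,u(\phi_\mu(R))$, where $U_\mu=U_\mu(R)$ is the unitary change of variables $\rr\mapsto\rr+\mu Y$.

Let $a_{\mu,R}$ be the form of $U_\mu A(\phi_\mu(R))U_\mu^{-1}$. It extends holomorphically to a disc $|\mu|\le\mu_0$ independent of $R$, with
\[
|a_{\mu,R}(\varphi)|\le C\big(\|\varphi\|_\V^2+R^{-1}\|\varphi\|^2\big).
\]
For the kinetic energy this follows from the bounds on the derivatives of $Y$. For $V$, which becomes $\chi((1+\mu\sigma)\la\ax,\rr\ra)$, it is Hypothesis 1. For the nuclei $\rr_\pm=\pm\frac12R\ax$ we have $Y(\rr_\pm)=s\rr_\pm$, so the squared distance becomes
\[
\big(\rr-\rr_\pm+\mu(Y(\rr)-Y(\rr_\pm))\big)^2=|\rr-\rr_\pm|^2(1+\Oo(\mu)),
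\]
and the Hardy inequality applies.

The operator $U_\mu$ commutes with $\LL$. By the chain rule, $\Ss_\mu\partial_R\Ss_\mu^{-1}-(\phi'_\mu)^{-1}\partial_R$ is a first order differential operator in $\rr$, with bounded coefficients holomorphic in $\mu$. Hence $q_\mu(u)=q(\Ss_\mu^{-1}u)$ extends to a holomorphic family of uniformly bounded forms on $\Q$, and for $|\mu|\le\mu_0$
\begin{equation}\label{qmu}
q_\mu(u)=\int_0^\infty\Big(\frac{\|hu'\|^2}{(\phi_\mu')^2}+\frac{h^2}{\phi_\mu^2}\|\LL u\|^2+a_{\mu,R}(u)\Big)dR+\Oo(h)\|u\|_\Q^2 .
\end{equation}
The Cauchy inequalities give, uniformly in $h$,
\begin{equation}\label{taylor}
q_\mu=q+\mu\dot q+\Oo(|\mu|^2)
\end{equation}
as forms on $\Q$, where $\dot q$ is bounded and symmetric. For small $\mu$ the form $q_\mu$ is therefore closed and sectorial. Its operator is the distorted Hamiltonian $H^0_\mu$.

If $\|u\|=1$ and $\re q_\mu(u)\le E^*$, then $\|u\|_\Q\le C$, and so $|\im q_\mu(u)|\le C|\mu|$. After decreasing $\mu_0$, we conclude from this bound on the numerical range that
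\begin{equation}\label{far}
z\notin\Sp(H^0_\mu)\qquad\text{if }\ |\mu|\le\mu_0,\quad\re z\le E_0,\quad\im z\ge1 .
\end{equation}

\subsection{Resonances}

Let $\mathcal A$ be the span of the Gaussians $e^{-k(x-y)^2}$ on $\R^6$, with $k>0$ and $y\in\C^6$. Let $\Pi_0$ be the orthogonal projection onto $\Hh_0$.

\begin{definition}\rm
Suppose that the functions
\begin{equation}\label{matel}
z\mapsto\la(H^0-z)^{-1}\Pi_0\Phi,\Pi_0\Psi\ra,\qquad\Phi,\Psi\in\mathcal A,
\end{equation}
continue meromorphically from $\im z>0$ to a half-strip
\[
\D=\{m_1-\eta<\re z<E_0,\ \im z>-d\}.
\]
The \emph{multiplicity} of $z\in\D$ is the rank of their residue at $z$, regarded as a form on $\mathcal A$. The points of positive multiplicity are the \emph{resonances}.
\end{definition}

\begin{lemma}\label{poles}
Let $\mu$ be small, and suppose that $(H^0_\mu-z)^{-1}$ is meromorphic in $\D$ with residues of finite rank. Then the continuation exists, and the resonances in $\D$ are the eigenvalues of $H^0_\mu$, with their algebraic multiplicities.
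\end{lemma}

\begin{proof}
For $\Phi\in\mathcal A$, the vector $\Phi_\mu=j^{1/2}\,\Phi\circ F_\mu$, where $j=\det DF_\mu$, is holomorphic in $\mu$ with values in $L^2$. For $z$ as in \eqref{far}, the function \eqref{matel} equals
\[
\la(H^0_\mu-z)^{-1}\Pi_0\Phi_\mu,\Pi_0\Psi_{\bar\mu}\ra .
\]
This holds for real $\mu$ by unitarity, hence for complex $\mu$ by (A), and it gives the continuation. The residue of the resolvent is minus the Riesz projection. So it remains to show that the $\Phi_\mu$ are dense in $L^2(\R^6)$.

Suppose that $\int\Phi_\mu\varphi\,dx=0$ for all $\Phi\in\mathcal A$. Then, for $y\in\R^6$,
\[
(k/\pi)^3\int e^{-k(F_\mu(x)-F_\mu(y))^2}j(x)^{1/2}\varphi(x)\,dx=0 .
\]
Since $\re(F_\mu(x)-F_\mu(y))^2\ge\frac12|x-y|^2$, the kernel is dominated by a Gaussian approximate identity. Its integral tends to $\pi^{-3}\int e^{-(DF_\mu(y)\xi)^2}d\xi=j(y)^{-1}$ as $k\to\infty$. Thus $\varphi(y)=0$ at every Lebesgue point $y$ of $\varphi$.
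\end{proof}

\subsection{The electronic eigenfunctions}

\begin{lemma}\label{elec}
The functions $W_1,W_2$ are analytic. The corresponding normalized eigenfunctions $\psi_j(R)$ of $A(R)$ can be chosen real, in $\mathfrak h$, and of class $C^1$ in $R$ with values in $L^2$. The function $\omega=\la\psi_1',\psi_2\ra$ is smooth, and
\[
\|\psi_j\|_\V+\|\psi_j'\|+R^{-1}\|\LL\psi_j\|\le C\qquad\text{for }R\ge\ell .
\]
\end{lemma}

\begin{proof}
A real normalized eigenfunction is unique up to sign. It is therefore invariant under the connected group of rotations about $\ax$.

The construction of $a_{\mu,R}$ also applies with $s=1$ and $Y=\kappa(|\rr|/R)\rr$, uniformly for $R$ away from $0$. By (A), this form has an eigenfunction $\psi_{j,\mu}$ which is holomorphic in $\mu$ with values in $\V$. For real $\mu$ we may take it real and normalized, and its eigenvalue is $W_j((1+\mu)R)$. In particular $W_j$ is analytic. By Hypothesis 2, the spectral gaps around $W_1$ and $W_2$ are then bounded from below on $[\ell,\infty)$. So the radius of holomorphy and the bound on $\|\psi_{j,\mu}\|_\V$ are uniform there.

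We choose the signs so that $\psi_j((1+\mu)R)=U_\mu^{-1}\psi_{j,\mu}$. We have $\partial_\mu U_\mu^{-1}=U_\mu^{-1}B_\mu$, where $B_\mu$ is a first order differential operator in $\rr$. Its coefficients are holomorphic in $\mu$, and they are $\Oo(R)$ because $|Y|\le CR$. Hence
\[
R\,\psi_j'((1+\mu)R)=U_\mu^{-1}(\partial_\mu+B_\mu)\psi_{j,\mu}.
\]
This gives $\|\psi_j'\|\le C$. It also shows that $R\,\omega((1+\mu)R)=\la(\partial_\mu+B_\mu)\psi_{1,\mu},\psi_{2,\mu}\ra$ is smooth in $\mu$.

The operator $-\Delta_\rr+V$ is invariant under translations orthogonal to $\ax$, so all its spectrum is essential. The Coulomb terms are relatively form compact, so $-\Delta_\rr+V\ge\E_2(R)+c_0$ by Weyl's theorem. Let $\rho=\min\{(|\rr|-R/2-4/c_0)_+,n\}$. On the support of $\rho$ the Coulomb attraction is at most $c_0/2$. The analogue of \eqref{ims} in the variable $\rr$ gives
\[
\tfrac12c_0\|\rho\psi_j\|^2\le(a_R-W_j)(\rho\psi_j)=\|\psi_j\nabla\rho\|^2\le1 .
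\]
Thus $\|\rho\psi_j\|_\V\le C$ and $\|\rho\nabla\psi_j\|\le C$. Letting $n\to\infty$, we obtain $\|\LL\psi_j\|\le\||\rr|\nabla\psi_j\|\le CR$.
\end{proof}

\begin{lemma}\label{channel}
Let $u\in\Q$, and let $f\in H^1(\R_+)$ vanish on $(0,\ell]$. Then $\|f\psi_1\|_\Q$ is equivalent to $\|f\|_h$, and
\begin{align}
q(u,f\psi_1)&=\int\big(h^2\la u,\psi_1\ra'\bar f'+W_1\la u,\psi_1\ra\bar f\big)dR+\Oo(h)\|u\|_\Q\|f\|_h,\label{q1}\\
\dot q(f\psi_1)&=\int\big(-2v'|hf'|^2+vW_1'|f|^2\big)dR+\Oo(h)\|f\|_h^2.\label{q2}
\end{align}
\end{lemma}

\begin{proof}
Expand by the Leibniz rule. By Lemma \ref{elec}, every term containing $\psi_1'$ or $\LL\psi_1$ is $\Oo(h)$. This proves the first claim and \eqref{q1}, and it turns \eqref{qmu} into
\[
q_\mu(f\psi_1)=\int\big((\phi_\mu')^{-2}|hf'|^2+a_{\mu,R}(\psi_1)|f|^2\big)dR+\Oo(h)\|f\|_h^2 .
\]
By the Cauchy inequalities we may differentiate this at $\mu=0$. For real $\mu$ we have $a_{\mu,R}(\psi_1)\ge W_1(R+\mu v)$, with equality at $\mu=0$. So the derivative of $a_{\mu,R}(\psi_1)$ at $\mu=0$ is $vW_1'$.
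\end{proof}

\section{Reduced problem}

By a form \emph{on an interval} we mean its restriction to the functions of its domain that vanish outside that interval. Let $H_D$ be the selfadjoint operator of $q$ on $(0,b)$. For two forms we write $t\approx\tilde t$ if
\[
\sup_k\big|\min\{\lambda_k(t),E_2\}-\min\{\lambda_k(\tilde t),E_2\}\big|=\Oo(h^2).
\]

\begin{proposition}\label{dir}
The forms of $H_D$, of $P_1\oplus P_2$ and of $P_D^\sharp$ are equivalent for the relation $\approx$.
\end{proposition}

This follows at once from the next three lemmas.

\begin{lemma}\label{wall}
Let $t$ be one of these three forms. Then $t$ on $(0,b)$ is equivalent to $t$ on $(\ell,b)$.
\end{lemma}

\begin{proof}
Restricting the domain can only increase the min-max values. For the converse, take smooth $\rho_0,\rho_1$ with $\rho_0^2+\rho_1^2=1$, $\rho_1=0$ on $(0,\ell]$ and $\rho_0=0$ on $[2\ell,\infty)$. Then
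\[
t(u)=t(\rho_1u)+t(\rho_0u)+\Oo(h^2)\|u\|^2
\]
by \eqref{ims}. The coupling term of $p_\beta$ splits exactly, since $\rho_0\rho_0'+\rho_1\rho_1'=0$. By \eqref{geom} and \eqref{coup}, $t(\rho_0u)\ge E^*\|\rho_0u\|^2$. Now apply (C).
\end{proof}

\begin{lemma}\label{two}
On $(\ell,b)$ we have $q\approx p_{2\omega}$.
\end{lemma}

\begin{proof}
Write $u=f_1\psi_1+f_2\psi_2+w$, with $w(R)$ orthogonal to $\psi_1(R)$ and $\psi_2(R)$. Since $\la\psi_j',\psi_j\ra=0$ and $\la\psi_2',\psi_1\ra=-\omega$,
\[
\la u',\psi_1\ra=f_1'-\omega f_2-\la w,\psi_1'\ra,\qquad\la u',\psi_2\ra=f_2'+\omega f_1-\la w,\psi_2'\ra .
\]
Bessel's inequality gives, for almost every $R$,
\[
\|u'\|^2\ge|f'|^2+2\omega\re(f_2'\bar f_1-f_1'\bar f_2)-C|f'|\,\|w\|.
\]
If $w=0$, equality holds up to $\Oo(|f|^2)$. After an integration by parts, the integral of the middle term is $4\re\int\omega f_2'\bar f_1\,dR+\Oo(\|f\|^2)$.

For $w=0$ the angular term of $q$ is $\Oo(h^2)\|f\|^2$, so $q(u)\le p_{2\omega}(f)+Ch^2\|f\|^2$. This gives the upper bound on $\lambda_k(q)$.

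For general $u$ we drop the angular term and use $a_R(u)\ge\sum_jW_j|f_j|^2+E^*\|w\|^2$. We get
\begin{align*}
q(u)&\ge p_{2\omega}(f)-Ch^2\|f\|^2-Ch\|hf'\|\,\|w\|+E^*\|w\|^2\\
&\ge(1-Ch^2)\,p_{2\omega}(f)-Ch^2\|f\|^2+E_2\|w\|^2 ,
\end{align*}
where the second line uses $E_2<E^*$ and \eqref{coup}. The lower bound follows from (C).
\end{proof}

\begin{lemma}\label{decouple}
On $(\ell,b)$ we have $p_\beta\approx p_0$ for every smooth $\beta$.
\end{lemma}

\begin{proof}
Let $\nu=\lambda_k(p_{t\beta})$, for $0\le t\le1$. By (A), except for finitely many $t$,
\[
\frac{d\nu}{dt}=2h^2\re\int\beta f_2'\bar f_1\,dR
\]
for some normalized eigenfunction $f$. It is enough to show that this integral is $\Oo(1)$ whenever $\nu\le E_2$.

Put $\varrho=|f|^2+|hf'|^2$. Then $\int\varrho\,dR\le C$ by \eqref{coup}, and the eigenvalue equation reads
\[
h^2f_j''=(W_j-\nu)f_j+\Oo(h\sqrt\varrho\,),\qquad j=1,2.
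\]
For $i,j\in\{1,2\}$ define $G_{ij}=h^2f_i'\bar f_j'-(W_j-\nu)f_i\bar f_j$. Then
\begin{equation}\label{G}
G_{ij}=\Oo(\varrho),\qquad G_{ij}'=(W_i-W_j)f_i\bar f_j'+\Oo(\varrho).
\end{equation}
For $i=j$ this bounds $G_{jj}$ in $W^{1,1}(\ell,b)$, hence uniformly. At the two endpoints $f=0$, so there $|G_{12}|^2=G_{11}G_{22}=\Oo(1)$. Since $W_1<W_2$ on $[\ell,b]$, formula \eqref{G} and an integration by parts give
\[
\int\bar\beta f_1\bar f_2'\,dR=\int\frac{\bar\beta}{W_1-W_2}\,G_{12}'\,dR+\Oo(1)=\Oo(1).\qedhere
\]
\end{proof}

\section{An estimate for the distorted operator}

\subsection{The Dirichlet eigenfunctions}

We have $H_D\ge m_1$ and $P_j\ge-h^2d^2/dR^2+m_1$. By Proposition \ref{dir}, the spectrum of $H_D$ below $E_1$ therefore consists of $N=\Oo(h^{-1})$ eigenvalues $\lambda_1\le\dots\le\lambda_N$. Let $\varphi_1,\dots,\varphi_N\in\Q$ be orthonormal eigenfunctions, extended by $0$ for $R>b$. Let $Z:\C^N\to\Hh_0$ be the isometry sending the $k$-th basis vector to $\varphi_k$.

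\begin{lemma}\label{agmon}
The contribution of $\{R\ge b-2\varepsilon\}$ to the integral $\|\varphi_k\|_\Q^2$ is $\Oo(e^{-c/h})$.
\end{lemma}

\begin{proof}
Let $\rho=e^{\gamma(R-b+3\varepsilon)_+/h}-1$ on $(0,b]$. On its support, $A(R)\ge E_2$. By \eqref{coer} and \eqref{ims},
\[
c\|\rho\varphi_k\|_\Q^2\le(q-\lambda_k)(\rho\varphi_k)=h^2\|\rho'\varphi_k\|^2\le2\gamma^2\big(\|\rho\varphi_k\|^2+1\big).
\]
For small $\gamma>0$ this gives $\|\rho\varphi_k\|_\Q\le C$. On $[b-2\varepsilon,b]$, both $1/\rho$ and $h(1/\rho)'$ are $\Oo(e^{-\gamma\varepsilon/h})$.
\end{proof}

\subsection{Choice of the distortion}

\begin{lemma}\label{scalar}
For every profile $s$ there are a smooth real function $g$ on $[b-2\varepsilon,\infty)$, constant near infinity, and a bounded interval $I\subset[b-2\varepsilon,\infty)$ such that, for all $E\in[m_1-\eta,E_0]$,
\[
2v'+g\ge c\ \text{ everywhere},\qquad g\,(W_1-E)-vW_1'\ge c\ \text{ outside }I .
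\]
For a suitable $s$ one can take $I=\emptyset$.
\end{lemma}

\begin{proof}
Choose $R_3>R_2$ with $|RW_1'|\le\eta/2$ for $R\ge R_3$. Note that $E-W_1\ge\eta$ for $R\ge R_1$.

For an arbitrary $s$, take $g=1-2v'$. For large $R$ the second expression is $E-W_1-RW_1'\ge\eta/2$.

For the last claim, take a nondecreasing profile $s_0$ with $s_0'>0$ on $(b,R_3]$. Put $s=s_0^n$, with $n$ so large that $\eta s'\ge s|W_1'|$ on $[R_2,R_3]$. Then $v'=s+Rs'\ge s$. Let
\[
g=\xi_0-\xi_1v' ,
\]
where $\xi_0,\xi_1$ are smooth with values in $[0,1]$. We take $\xi_0=1$ for $R\le b+\varepsilon$ and $\xi_0=0$ for $R\ge b+2\varepsilon$, while $\xi_1=0$ for $R\le R_1$ and $\xi_1=1$ for $R\ge R_2$. Then $2v'+g\ge\xi_0+v'\ge c$, and the second expression is
\[
\xi_0(W_1-E)+\xi_1v'(E-W_1)-vW_1' .
\]
For $R\le R_2$ the three terms are nonnegative by \eqref{geom}. The first is bounded away from $0$ for $R\le b+\varepsilon$, and the third on $[b+\varepsilon,R_2]$. For $R\ge R_2$ the sum is at least $\eta s+R(\eta s'-sW_1')\ge\frac12\eta\,s(R_2)$.
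\end{proof}

\subsection{The main inequality}

Fix an admissible distortion, with $g$ and $I$ as in Lemma \ref{scalar}, and set
\[
Ku=\big(Z^*u,\ \la u,\psi_1\ra|_I\big)\in\C^N\oplus L^2(I).
\]
This operator has norm at most $\sqrt2$ on $\Hh_0$. It is compact on $\Q$, because $\la u,\psi_1\ra\in H^1(I)$. If $I=\emptyset$, then $K=Z^*$.

\begin{proposition}\label{virial}
There is an operator $\Gamma$, selfadjoint on $\Hh_0$ and uniformly bounded on $\Hh_0$ and on $\Q$, such that for all $u\in\Q$ and $E\in[m_1-\eta,E_0]$,
\[
-\dot q(u)+\re\,(q-E)(u,\Gamma u)\ge c\|u\|_\Q^2-C\|Ku\|^2 .
\]
\end{proposition}

\begin{proof}
Take smooth $\zeta_0,\zeta_1\ge0$ with $\zeta_0^2+\zeta_1^2=1$, $\zeta_1=0$ for $R\le b-2\varepsilon$ and $\zeta_0=0$ for $R\ge b-\varepsilon$. Decompose $u$ by setting
\[
u_0=\zeta_0u,\qquad\zeta_1u=f\psi_1+w,\qquad w(R)\perp\psi_1(R).
\]
Put $y^2=\|u_0\|_\Q^2+\|w\|_\Q^2$. By Lemma \ref{elec}, $\|u\|_\Q^2$ is equivalent to $y^2+\|f\|_h^2$. For a constant $M\ge1$ to be chosen, define
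\begin{equation}\label{Gamma}
\Gamma u=M\zeta_0u_0+M\zeta_1w+g\,\zeta_1f\psi_1 .
\end{equation}
It has the required boundedness and symmetry.

By \eqref{comm} we can move $\zeta_0$ and $\zeta_1$ to the first argument of $q$. By \eqref{q1}, $(q-E)(w,f\psi_1)$ is $\Oo(h)\|u\|_\Q^2$. Using \eqref{q1} once more for the last term of \eqref{Gamma}, we find
\begin{multline}\label{e1}
(q-E)(u,\Gamma u)=M(q-E)(u_0)+M(q-E)(w)\\
+\int g\big(|hf'|^2+(W_1-E)|f|^2\big)dR+\Oo(Mh)\|u\|_\Q^2 .
\end{multline}
Next, $u-\zeta_1f\psi_1=\zeta_0u_0+\zeta_1w$ is $\Oo(y)$ in $\Q$, and $\zeta_1=1$ on the support of $v$. So \eqref{q2} gives
\begin{equation}\label{e2}
-\dot q(u)=\int\big(2v'|hf'|^2-vW_1'|f|^2\big)dR+\Oo(y)\|u\|_\Q+\Oo(h)\|u\|_\Q^2 .
\end{equation}

On the support of $w$ we have $W_2\ge E_2$, so $q(w)\ge E_2\|w\|^2$. The spectral theorem for $H_D$ gives $q(u_0)\ge E_1\|u_0\|^2-(E_1-m_1)\|Z^*u_0\|^2$. By Lemma \ref{agmon}, $Z^*u_0=Z^*u+\Oo(e^{-c/h})\|u\|$. Hence, by \eqref{coer},
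\[
(q-E)(u_0)+(q-E)(w)\ge cy^2-C\|Ku\|^2-Ch\|u\|^2 .
\]
By Lemma \ref{scalar}, the integrals in \eqref{e1} and \eqref{e2} add up to at least $c\|f\|_h^2-C\|Ku\|^2$.

Altogether, the expression to be estimated is at least
\[
cMy^2+c\|f\|_h^2-Cy\big(y+\|f\|_h\big)-CM\big(\|Ku\|^2+h\|u\|_\Q^2\big),
\]
with $c$ and $C$ independent of $M$. We choose $M$ large, and then $h$ small.
\end{proof}

\begin{corollary}\label{inv}
There are $c_1,\theta_0\in(0,1)$, independent of $h$, with the following property. For $0<\theta\le\theta_0$ and $z$ in
\[
\D_\theta=\{m_1-\eta<\re z<E_0,\ \im z>-c_1\theta\},
\]
the inverse $\mathcal G(z)=(H^0_{i\theta}-iK^*K-z)^{-1}$ exists, and it has norm $\Oo(\theta^{-1})$ from the dual $\Q^*$ to $\Q$. The spectrum of $H^0_{i\theta}$ in $\D_\theta$ is discrete and consists of the resonances, with their multiplicities.
\end{corollary}

\begin{proof}
Let $t$ be the form of $H^0_{i\theta}-iK^*K-z$, and let $E=\re z$. For small $\theta$, the operator $T=\theta\Gamma-i$ is an automorphism of $\Q$. Since $\la u,\Gamma u\ra$ is real, \eqref{taylor} gives
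\begin{align*}
\re t(u,Tu)&=\theta\re t(u,\Gamma u)-\im t(u)\\
&\ge\theta\big[-\dot q(u)+\re\,(q-E)(u,\Gamma u)\big]+\|Ku\|^2+\im z\,\|u\|^2\\
&\qquad-C\theta\|Ku\|\,\|u\|-C\theta^2\|u\|_\Q^2 .
\end{align*}
By Proposition \ref{virial}, this is at least $c\theta\|u\|_\Q^2$ when $\theta_0$ and $c_1$ are small. The Lax--Milgram theorem, applied to the form $t(\cdot,T\cdot)$, proves the first claim.

Now $H^0_{i\theta}-z=(1+iK^*K\mathcal G(z))\,\mathcal G(z)^{-1}$. The operator $K^*K\mathcal G(z)$ is compact and holomorphic in $z$, and the left side is invertible for $\im z\ge1$ by \eqref{far}. The analytic Fredholm theorem and Lemma \ref{poles} prove the second claim.
\end{proof}

\section{Comparison between the resonances and the spectrum of $H_D$}

\begin{proposition}\label{comp}
Let $m_1<E_{\max}<E_0$. There is $d>0$, independent of $h$, such that the functions \eqref{matel} continue meromorphically to
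\[
\D=\{m_1-\eta<\re z<E_{\max},\ \im z>-d\}.
\]
The resonances in $\D$ are finite in number. If they are listed as $z_1,\dots,z_n$, with multiplicity and by increasing real part, then
\[
|z_k-\lambda_k|\le Ce^{-c/h}\quad(k\le n),\qquad\lambda_{n+1}(H_D)\ge E_{\max}-Ce^{-c/h}.
\]
\end{proposition}

\begin{proof}
Take the profile of Lemma \ref{scalar} with $I=\emptyset$, and the second choice of $\sigma$ in \eqref{ex}. Then $K=Z^*$, and $q_\mu=q$ in the region $R\le b$. Fix $\mu=i\theta_0$ and $d=c_1\theta_0$. By Corollary \ref{inv} and (B), the resonances in $\D_{\theta_0}$ are the zeros of
\[
\det\big(1+iZ^*\mathcal G(z)Z\big),
\]
counted with their orders.

Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$, and consider $\mathcal R=H^0_\mu Z-Z\Lambda$ as a map from $\C^N$ to $\Q^*$. For $u\in\Q$ we have $(q_\mu-\lambda_k)(\varphi_k,\zeta_0u)=0$, since $\zeta_0u$ lies in the form domain of $H_D$. Lemma \ref{agmon} therefore gives
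\[
(q_\mu-\lambda_k)(\varphi_k,u)=(q_\mu-\lambda_k)(\varphi_k,(1-\zeta_0)u)=\Oo(e^{-c/h})\|u\|_\Q .
\]
As $N=\Oo(h^{-1})$, the norm of $\mathcal R$ is exponentially small.

Apply $Z^*\mathcal G(z)$ to the identity $\mathcal G(z)^{-1}Z=Z(\Lambda-i-z)+\mathcal R$. This yields
\[
\big(1+iZ^*\mathcal G(z)Z\big)(\Lambda-i-z)=\Lambda-z+S(z),\qquad S(z)=-iZ^*\mathcal G(z)\mathcal R .
\]
The matrix $\Lambda-i-z$ is invertible in $\D_{\theta_0}$, because $d<1$. So the resonances are the zeros of $\det(\Lambda-z+S(z))$, where $S$ is holomorphic and $\|S(z)\|\le\tau:=Ce^{-c/h}$.

Let $\mathcal U$ be the union of the discs $|z-\lambda_k|<2\tau$. Outside $\mathcal U$, the matrix $\Lambda-z+tS(z)$ is invertible for all $t\in[0,1]$. In particular, all resonances lie in $\mathcal U$. Each component of $\mathcal U$ has diameter at most $4N\tau$, so those that meet $\{\re z\le E_{\max}\}$ have their closure in $\D_{\theta_0}$. By the argument principle and continuity in $t$, each of these contains as many resonances as eigenvalues of $\Lambda$.

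Distinct components have disjoint projections on the real axis. Hence $z_k$ and $\lambda_k$ lie in the same component for $k\le n$. If $\lambda_{n+1}(H_D)$ were less than $E_{\max}-4N\tau$, there would be at least $n+1$ resonances in $\D$. Since $N\tau$ is exponentially small, the proof is complete.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Assume Hypotheses 1--3, and let $m_1<E_{\max}<E^*$. There are $\eta,d,c,C>0$ such that the following holds for all small $h$.
\begin{itemize}
\item[(i)] The resonances $z_1,\dots,z_n$ of $H^0$ in
\[
\D=\{m_1-\eta<\re z<E_{\max},\ \im z>-d\},
\]
listed with multiplicity and by increasing real part, satisfy
\[
|z_k-e_k|\le Ch^2,\qquad|\im z_k|\le Ce^{-c/h}\qquad(1\le k\le n).
\]
Moreover, $e_{n+1}\ge E_{\max}-Ch^2$.
\item[(ii)] For every admissible distortion there are $c_1,\theta_0,h_0>0$ such that, for $0<\theta\le\theta_0$ and $h\le h_0$, the spectrum of $H^0_{i\theta}$ in $\D\cap\{\im z>-c_1\theta\}$ consists of the $z_k$ lying in that set, with the same multiplicities.
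\end{itemize}
\end{theorem}

\begin{proof}
Choose $E_0$ between $E_{\max}$ and $E^*$. Part (i) follows from Propositions \ref{comp} and \ref{dir}. Part (ii) is Corollary \ref{inv}.
\end{proof}

The main theorem of \cite{GKMSS} is the following special case.

\begin{corollary}\label{cor}
Assume Hypotheses 1--3. Fix an admissible distortion, $0<\alpha<E^*-m_2$ and $\delta>0$, and let $\mu=2ih\ln\frac1h$. Let $\mathcal J\subset(0,1]$, with $0\in\overline{\mathcal J}$, be such that for $h\in\mathcal J$
\[
\Sp(P_D^\sharp)\cap[m_2+\alpha-2\delta h,\ m_2+\alpha+2\delta h]=\emptyset .
\]
For a large enough constant $C$, put
\[
\Omega(h)=\Big\{z\in\C\,;\ \operatorname{dist}(\re z,[m_1,m_2+\alpha])<\delta h,\ |\im z|<C^{-1}h\ln\tfrac1h\Big\}.
\]
Then, for small $h\in\mathcal J$, the spectrum of $H^0_\mu$ in $\Omega(h)$ is discrete. It is in bijection, counting multiplicities, with the eigenvalues in $[m_1,m_2+\alpha]$ of the Dirichlet realizations of $P_1$ and $P_2$ on $(0,R_{1,M})$. Corresponding points differ by $\Oo(h^2)$, uniformly.
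\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $m_2+\alpha<E_{\max}<E^*$ and $\theta=2h\ln\frac1h$. If $C^{-1}\le2c_1$, then $\Omega(h)\subset\D\cap\{\im z>-c_1\theta\}$ for small $h$. So the spectrum of $H^0_\mu$ in $\Omega(h)$ consists of the $z_k$ that lie there.

By Proposition \ref{dir} and the assumption on $P_D^\sharp$, no $e_k$ is within $\frac32\delta h$ of $m_2+\alpha$. Also, $e_k\ge m_1$ for all $k$, and $e_{n+1}>m_2+\alpha$. By part (i) of the theorem, $z_k\in\Omega(h)$ if and only if $e_k\le m_2+\alpha$. The bijection is $z_k\mapsto e_k$.
\end{proof}

\begin{remark}\rm
The condition on $P_D^\sharp$ only prevents a resonance from crossing the right side of $\Omega(h)$. Theorem \ref{main} holds without it.
\end{remark}

\end{document}
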